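# Von Neumann's problem and the size of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a supercompact cardinal we construct models with arbitrarily large continuum in which every weakly distributive ccc complete Boolean algebra carries a strictly positive Maharam submeasure. In one of them, the sequential topology of a complete Boolean algebra is metrizable whenever it is Fréchet. The proof turns a failure of the Hausdorff axiom into a gap, and shows that gaps reflect to $\omega_1$ after certain finite support iterations of arbitrary length.

## 1. Introduction

This paper concerns the set-theoretic half of von Neumann's problem of 1937, which asks whether every weakly distributive ccc complete Boolean algebra is a measure algebra. Maharam [Ma] divided the problem into two questions. Talagrand [Ta] answered one of them by constructing a Maharam algebra that is not a measure algebra. The other is whether the following statement holds.

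> **(N)** Every weakly distributive ccc complete Boolean algebra is a Maharam algebra.

We recall the notions involved. Let $B$ be a complete Boolean algebra.

- $B$ is a *Maharam algebra* if it carries a monotone subadditive function $\mu:B\to[0,\infty)$ that vanishes exactly at $\mathbf 0$ and tends to $0$ along every decreasing sequence with infimum $\mathbf 0$.
- $B$ is *weakly distributive* if, for every sequence of countable maximal antichains, the elements that meet only finitely many members of each antichain are dense.
- A sequence $b_n$ *converges algebraically* to $b$ if $\limsup b_n=\liminf b_n=b$. The *sequential topology* $\tau_s$ is the largest topology in which all such sequences converge to their limits.
- The space $(B,\tau_s)$ is *Fréchet* if the closure of every set consists of the algebraic limits of sequences from that set.

We write $\mathfrak b$ for the bounding number. The next theorem is due to Balcar, Główczyński and Jech [BGJ, 3.4, 3.5 and 5.1].

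**Theorem 1.1.** *Let $B$ be a complete Boolean algebra.*

(i) *$(B,\tau_s)$ is Fréchet if and only if $B$ is weakly distributive and has the $\mathfrak b$-chain condition. In that case, if each row $\langle b_{nk}:k\in\omega\rangle$ increases to $\mathbf 1$, there is $f\in\omega^\omega$ such that $b_{n,f(n)}$ converges algebraically to $\mathbf 1$.*

(ii) *$B$ is a Maharam algebra if and only if $(B,\tau_s)$ is metrizable, if and only if $B$ is ccc and $(B,\tau_s)$ is Hausdorff.*

A Suslin tree refutes (N). Balcar, Jech and Pazák [BJP] and Veličković [Ve] proved that (N) follows from the P-ideal dichotomy, which is consistent relative to a supercompact cardinal [To1]. Farah and Veličković [FaVe] showed that large cardinals are needed for (N).

In the published models of (N) known to us, the continuum is at most $\aleph_2$. Todorcevic has asked whether the P-ideal dichotomy implies this bound; see [To2]. The usual ways of enlarging the continuum do not give (N). A Cohen real adds a Suslin tree [Sh], and forcing Martin's axiom above a measurable cardinal produces Główczyński's counterexample [Gl]. Other consequences of the proper forcing axiom have been obtained with large continuum, for instance in [AsMo] and [DoSh]. Those concern objects of small size, whereas (N) concerns algebras of every size.

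We prove that **(N) puts no bound on the continuum**. If $\kappa$ is supercompact, then (N) can be forced together with $\kappa=\omega_2$ and $2^{\aleph_0}=\lambda$, for any regular $\lambda\ge\kappa$ (Theorem 5.1). The bounding number can be either $\aleph_1$ or $\aleph_2$ (Theorem 6.1). In the first case, Fréchet and metrizable are equivalent for the sequential topologies of all complete Boolean algebras. We do not obtain the full P-ideal dichotomy, and Todorcevic's question is not answered here.

The proof derives (N) from two statements about gaps. For gaps on $\omega$, statements of this kind are known consequences of the dichotomy [AbTo], [To1]. Several of our tools are adapted from earlier work. The forcing of Section 2 is a variant of Kunen's forcing for making a gap indestructible (see [Sc]). Lemma 3.2 is a form of the observation, used in [BJP], that null sequences form a P-ideal. Lemmas 4.1 and 4.2 are close to preservation results of Yorioka [Yo] and of Chodounský and Zapletal [ChZa]. The new points are the description of the Hausdorff axiom by a gap and the reflection of gaps in a model with large continuum.

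## 2. Gaps

In this section a *function* is a partial function from a set $S$ to $\{0,1\}$, identified with its graph. We write $a\subseteq^* b$ if $a\setminus b$ is finite. We write $a\perp b$, and call $a$ and $b$ *incompatible*, if they disagree at a point of their common domain.

**Definition 2.1.** A *pregap* on $S$ is a nonempty family $\mathcal G$ of countable functions such that every countable subfamily has a $\subseteq^*$-upper bound in $\mathcal G$. A function $u$ *fills* $\mathcal G$ if $a\subseteq^*u$ for all $a\in\mathcal G$. A *gap* is a pregap that no function fills.

An *$\omega_1$-gap* is a $\subseteq^*$-increasing sequence $\vec a=\langle a_\alpha:\alpha<\omega_1\rangle$ of countable functions whose range is a gap.

A family $\mathcal C$ of functions is *cofinal* over $\mathcal G$ if each member of $\mathcal G$ is almost contained in a member of $\mathcal C$.

**2.2.** We use the following facts without further mention.

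(i) A union of countably many noncofinal families is not cofinal.

(ii) If $\mathcal C$ is cofinal and $b\in\mathcal G$, then $\{c\in\mathcal C:b\subseteq^*c\}$ is cofinal.

(iii) A pregap remains a pregap in every ccc extension.

(iv) A gap is a gap in every inner model to which it belongs.

**Lemma 2.3.** *Let $\mathcal C$ and $\mathcal D$ be cofinal over a gap $\mathcal G$. There is $s\in S$ such that $\{c\in\mathcal C:c(s)=i\}$ and $\{d\in\mathcal D:d(s)=i\}$ are cofinal for both $i=0$ and $i=1$. In particular, $c\perp d$ for some $c\in\mathcal C$ and $d\in\mathcal D$.*

*Proof.* Let $R(\mathcal C)$ be the set of pairs $(s,i)$ that belong to cofinally many members of $\mathcal C$. Given $b\in\mathcal G$, facts (i) and (ii) provide a finite $e$ such that $\{c\in\mathcal C:b\setminus e\subseteq c\}$ is cofinal. Hence $b\subseteq^*R(\mathcal C)$. The same holds for $\mathcal D$, so $R(\mathcal C)\cap R(\mathcal D)$ almost contains every member of $\mathcal G$. Since $\mathcal G$ is a gap, this set is not a function. It therefore contains both $(s,0)$ and $(s,1)$ for some $s$. ∎

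We consider a reflection principle and a freezing principle.

> **(R)** Every gap, on any set, contains all the terms of some $\omega_1$-gap.
>
> **(F)** For every $\omega_1$-gap $\vec a$ there is an uncountable $X\subseteq\omega_1$ such that $a_\alpha\perp a_\beta$ for all distinct $\alpha,\beta\in X$.

Call $\vec a$ *full* if, for every limit ordinal $\delta$, each cofinite subset of $a_\delta$ equals $a_{\delta+k}$ for some $k<\omega$. If we replace each term of an $\omega_1$-gap by an $\omega$-list of its cofinite subsets, we get a full $\omega_1$-gap. The conclusion of (F) passes from the new gap to the old one. Also, the domains of the $a_\alpha$ have a union of size at most $\aleph_1$. So it suffices to verify (F) for full $\omega_1$-gaps on $S=\omega_1$.

**Definition 2.4.** For an $\omega_1$-gap $\vec a$, let $Q(\vec a)$ be the set of finite subsets of $\omega_1$. Put $q\le p$ if $q\supseteq p$ and
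$$a_\alpha\perp a_\beta\quad\text{whenever }\alpha\in q\setminus p,\ \beta\in p\text{ and }\alpha<\beta .$$

**Lemma 2.5.** *Let $t\subseteq\omega_1$ be finite. For $i=0,1$ let $\mathcal F_i$ be a family of nonempty finite subsets of $\omega_1$ that lie above $t$ and whose minima are unbounded in $\omega_1$. Then there are $x_i\in\mathcal F_i$ such that $t\cup x_0$ and $t\cup x_1$ are compatible in $Q(\vec a)$.*

*Proof.* The function $c_x=\bigcap_{\alpha\in x}a_\alpha$ almost contains $a_{\min x}$. So both families $\{c_x:x\in\mathcal F_i\}$ are cofinal over $\vec a$. By Lemma 2.3 there are $x_i\in\mathcal F_i$ with $c_{x_0}\perp c_{x_1}$. Then $a_\alpha\perp a_\beta$ for all $\alpha\in x_0$ and $\beta\in x_1$, and $t\cup x_0\cup x_1$ extends both conditions. ∎

**Corollary 2.6.** *$Q(\vec a)$ is ccc and adds a set $X$ as in* (F).

*Proof.* An uncountable set of conditions contains an uncountable $\Delta$-system whose root lies below all the remainders. Split it into two uncountable parts and apply Lemma 2.5. This proves the ccc.

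The union $Y$ of the generic filter is unbounded in $\omega_1$. For $\beta\in Y$ the set $f(\beta)=\{\alpha\in Y\cap\beta:a_\alpha\not\perp a_\beta\}$ is finite, since it is contained in any condition of the filter that contains $\beta$. Pass to an uncountable subset of $Y$ on which the sets $f(\beta)$ form a $\Delta$-system, with root $r$. Each ordinal outside $r$ belongs to at most one of these sets. Hence we can choose an increasing sequence $\langle\beta_\xi:\xi<\omega_1\rangle$ outside $r$ with $\beta_\eta\notin f(\beta_\xi)$ for $\eta<\xi$. Let $X$ be its range. ∎

## 3. The Hausdorff axiom

We now relate gaps to the sequential topology.

**Theorem 3.1.** (R) *and* (F) *together imply* (N).

Let $B$ be a nontrivial weakly distributive ccc complete Boolean algebra. By Theorem 1.1 the space $(B,\tau_s)$ is Fréchet. Let $\dot g$ name the characteristic function of the generic ultrafilter on $B$. For a countable partial function $a$ from $B$ to $\{0,1\}$, put
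$$[a]=\bigwedge_{a(b)=1}b\ \wedge\bigwedge_{a(b)=0}-b .$$
This is the Boolean value of "$a\subseteq\dot g$". Let $\mathcal G_B$ be the family of those $a$ for which $a\subseteq^*\dot g$ is forced. Equivalently, $a\in\mathcal G_B$ if $\bigvee\{[a\setminus e]:e\text{ finite}\}=\mathbf 1$.

**Lemma 3.2.** *$\mathcal G_B$ is a pregap.*

*Proof.* Let $a_n\in\mathcal G_B$ for $n\in\omega$. Write $a_n$ as an increasing union of finite sets $e_{nk}$. The elements $[a_n\setminus e_{nk}]$ increase to $\mathbf 1$ as $k\to\infty$. By Theorem 1.1(i) there is $f$ such that it is forced that $a_n\setminus e_{n,f(n)}\subseteq\dot g$ for all but finitely many $n$.

Let $a=\bigcup_n(a_n\setminus e_{n,f(n)})$. It is forced that $a\setminus\dot g$ is finite. In particular, only finitely many $b$ have both $(b,0)$ and $(b,1)$ in $a$. Deleting these pairs leaves a member of $\mathcal G_B$ that almost contains each $a_n$. ∎

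**Lemma 3.3.** *If $\mathcal G_B$ is not a gap, then $\mathbf 0$ and $\mathbf 1$ have disjoint neighborhoods in $(B,\tau_s)$.*

*Proof.* Let $u:B\to\{0,1\}$ fill $\mathcal G_B$, and put
$$U=\{\mathbf 0\}\cup\{b\ne\mathbf 1:u(b)=0\text{ and }u(-b)=1\}.$$
Then $U$ is disjoint from $-U=\{-b:b\in U\}$.

Suppose that a sequence $b_n\notin U$ converges algebraically to $\mathbf 0$. Its terms are nonzero, so its range $X$ is infinite. It is forced that only finitely many members of $X$ lie in the generic ultrafilter. Hence the constant function $0$ on $X$ and the constant function $1$ on $-X$ both belong to $\mathcal G_B$. Since $u$ almost contains both, almost all members of $X$ lie in $U$, a contradiction.

As the space is Fréchet, $\mathbf 0$ is an interior point of $U$. Complementation is a homeomorphism, so $\mathbf 1$ is an interior point of $-U$. ∎

*Proof of Theorem 3.1.* Suppose that $\mathcal G_B$ is a gap. By (R) it contains an $\omega_1$-gap $\vec a$. After removing finitely many pairs from each $a_\alpha$, we may assume that $[a_\alpha]\ne\mathbf 0$. If $a_\alpha\perp a_\beta$, then $[a_\alpha]\wedge[a_\beta]=\mathbf 0$. So (F) gives an uncountable antichain in $B$, a contradiction.

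Thus $\mathcal G_B$ is not a gap, and the same holds for $B\restriction b$ whenever $b\neq\mathbf 0$. By Lemma 3.3, the points $\mathbf 0$ and $b$ have disjoint neighborhoods in $B\restriction b$. The map $x\mapsto x\wedge b$ preserves algebraic convergence and so is continuous. Hence $\mathbf 0$ and $b$ have disjoint neighborhoods in $B$. The translations $x\mapsto x\vartriangle c$ are homeomorphisms, so $(B,\tau_s)$ is Hausdorff. By Theorem 1.1(ii), $B$ is a Maharam algebra. ∎

## 4. Preservation of gaps

We say that a forcing *preserves gaps* if every gap of the ground model, whatever its size, is a gap in the extension.

Suppose that $P$ is ccc and that some condition forces that $\dot u$ fills a gap $\mathcal G$. For each $b\in\mathcal G$ choose a condition $p_b$ and a cofinite $b'\subseteq b$ such that $p_b\Vdash b'\subseteq\dot u$. Since $\dot u$ names a function,
$$b_0'\perp b_1'\quad\text{implies that $p_{b_0}$ and $p_{b_1}$ are incompatible.}\tag{$*$}$$
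By Lemma 2.3, every cofinal $\mathcal C\subseteq\mathcal G$ has cofinal subfamilies $\mathcal C_0,\mathcal C_1$ such that $b_0'\perp b_1'$ for all $b_0\in\mathcal C_0$ and $b_1\in\mathcal C_1$. We call such a pair a *splitting* of $\mathcal C$. The next two proofs use this notation and contradict $(*)$.

**Lemma 4.1.** *Every $\sigma$-centered forcing preserves gaps, and so does $Q(\vec a)$ for every $\omega_1$-gap $\vec a$.*

*Proof.* In the $\sigma$-centered case, take a cofinal $\mathcal C$ whose conditions $p_b$ lie in one centered set. Any splitting of $\mathcal C$ contradicts $(*)$.

For $Q(\vec a)$, fix $n$ such that $\{b:|p_b|=n\}$ is cofinal. Choose $t$ of maximal size such that
$$\mathcal C=\{b:|p_b|=n\text{ and }t\subseteq p_b\}$$
is cofinal. If $|t|=n$, then any splitting of $\mathcal C$ contradicts $(*)$.

Assume that $|t|<n$. By maximality and 2.2(i), for each $\gamma<\omega_1$ the set of $b\in\mathcal C$ for which $p_b\setminus t$ meets $\gamma$ is not cofinal. In particular, we may assume that $p_b\setminus t$ lies above $t$ for all $b\in\mathcal C$. Let $\mathcal C_0,\mathcal C_1$ be a splitting of $\mathcal C$. The families $\{p_b\setminus t:b\in\mathcal C_i\}$ have unbounded minima, so Lemma 2.5 contradicts $(*)$. ∎

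**Lemma 4.2.** *A finite support iteration of ccc forcings that preserve gaps preserves gaps.*

*Proof.* We use induction on the length $\delta$. Successor steps are immediate, so let $\delta$ be a limit.

Restrict to a cofinal set of $b$ for which the supports of the $p_b$ have the same size. Choose $k$ maximal such that, for some $\alpha<\delta$, the set $\mathcal C$ of those $b$ with $|\operatorname{supp}p_b\cap\alpha|\ge k$ is cofinal. Then, for every $\beta<\delta$,
$$\{b\in\mathcal C:\operatorname{supp}p_b\cap[\alpha,\beta)\ne\emptyset\}\quad\text{is not cofinal.}\tag{$**$}$$

There is a generic $H_\alpha\subseteq P_\alpha$ for which $\mathcal C^*=\{b\in\mathcal C:p_b\restriction\alpha\in H_\alpha\}$ is cofinal. Otherwise, by the ccc and the definition of a pregap, a single $b^*\in\mathcal G$ is forced to be almost contained in no member of $\mathcal C^*$. But $b^*\subseteq^*b$ for some $b\in\mathcal C$, and $p_b\restriction\alpha$ forces $b\in\mathcal C^*$.

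By the induction hypothesis, $\mathcal G$ is a gap in $V[H_\alpha]$. There, take a splitting $\mathcal C_0,\mathcal C_1$ of $\mathcal C^*$. Pick $b_0\in\mathcal C_0$, and pick $\beta\in(\alpha,\delta)$ above the support of $p_{b_0}$. By $(**)$ there is $b_1\in\mathcal C_1$ such that the support of $p_{b_1}$ misses $[\alpha,\beta)$. The two conditions are compatible below $\alpha$ and have disjoint supports from $\alpha$ on. So they are compatible, contradicting $(*)$. ∎

We also need to pass through a forcing that is $\sigma$-closed only in a smaller model.

**Lemma 4.3.** *Let $W$ be a ccc extension of $V$ in which $\omega^\omega\cap V$ is nonmeager. Let $T$ be $\sigma$-closed in $V$. Then forcing with $T$ over $W$ preserves gaps.*

*Proof.* By Easton's lemma, $T$ adds no countable sequences of ordinals over $W$. So pregaps remain pregaps. Work in $W$, and suppose that $r_0\in T$ forces that $\dot u$ fills a gap $\mathcal G$.

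For $r\le r_0$, let $u_r$ be the set of pairs that $r$ forces into $\dot u$. This is a function, so there is $b_r\in\mathcal G$ with $b_r\setminus u_r$ infinite. For each $z\in b_r\setminus u_r$, choose $r^z\le r$ forcing $z\notin\dot u$.

By the ccc there is a countable set $K\in V$ of conditions below $r_0$ that contains $r_0$ and is closed under all the maps $r\mapsto r^z$. Choose $b\in\mathcal G$ with $b_r\subseteq^*b$ for all $r\in K$. Put
$$K_n=\{r\in K:r\Vdash|b\setminus\dot u|\ge n\}.$$
For each $r\in K$, infinitely many $z\in b$ lie in $b_r\setminus u_r$. Passing from $r$ to $r^z$ a total of $n$ times, with a new $z\in b$ each time, shows that $K_n$ is dense in $K$.

In $V$, enumerate $K$ as $\{k_m:m\in\omega\}$. Associate with $x\in\omega^\omega$ a decreasing sequence that starts at $r_0$ and, at step $l$, moves to $k_{x(l)}$ if this extends the current condition. The set of $x$ whose sequence meets $K_n$ is open and dense. By hypothesis, some $x\in V$ belongs to all these sets. Its sequence is in $V$ and so has a lower bound. That bound forces that $b\setminus\dot u$ is infinite, a contradiction. ∎

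## 5. Large continuum

**Theorem 5.1.** *Let $\kappa$ be supercompact, and let $\lambda\ge\kappa$ satisfy $\lambda^{<\kappa}=\lambda$. There is a generic extension, preserving $\omega_1$ and all cardinals $\geq\kappa$, in which $\kappa=\omega_2$, $2^{\aleph_0}=\lambda$, and* (R) *and* (F) *hold. In this extension every weakly distributive ccc complete Boolean algebra is a Maharam algebra.*

By Solovay's theorem on cardinal arithmetic above a supercompact cardinal, every regular $\lambda\ge\kappa$ qualifies. For example, $\lambda=\kappa^+$ gives $2^{\aleph_0}=\aleph_3$.

We first apply Mitchell's forcing $\mathbb M(\kappa)\subseteq V_\kappa$. We use its standard properties, for which see [Mi] and [Ab].

**Theorem 5.2** (Mitchell). *Let $\kappa$ be inaccessible.*

(i) *$\mathbb M(\kappa)$ is $\kappa$-cc, preserves $\omega_1$, and forces $2^{\aleph_0}=\kappa=\omega_2$.*

(ii) *It adds a generic for the Cohen forcing $\operatorname{Add}(\omega,\kappa)$, and all its reals belong to this Cohen extension.*

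(iii) *If $\kappa'>\kappa$ is inaccessible, then $\mathbb M(\kappa)$ is a complete suborder of $\mathbb M(\kappa')$. In the extension by $\mathbb M(\kappa)$, the quotient is a projection of $\operatorname{Add}(\omega,\kappa')\times T$ for some $\sigma$-closed forcing $T$.*

Let $G\subseteq\mathbb M(\kappa)$ be generic and let $V_1=V[G]$. In $V_1$ we have $\lambda^{\aleph_1}=\lambda$. Moreover, any $\aleph_1$ dense open subsets of $\omega^\omega$ have a common point. Indeed, by (i) and (ii) their codes depend on fewer than $\kappa$ of the Cohen coordinates, and a further Cohen real lies in all of them.

**The iteration.** Work in $V_1$. By recursion on $\xi<\lambda$ we choose sets $D_\xi\subseteq\xi$ and names $\dot Q_\xi$. Call $E\subseteq\lambda$ *closed* if $D_\xi\subseteq E$ for all $\xi\in E$. Each $D_\xi$ will be closed and of size at most $\aleph_1$. Each $\dot Q_\xi$ will be a $P_{D_\xi}$-name for a quasi-order $\le_\xi$ on the set $\omega_1$ with greatest element $0$.

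For closed $E$, the forcing $P_E$ consists of the functions $p:E\to\omega_1$ with finitely many nonzero values. It is ordered by
$$q\le p\quad\text{if and only if}\quad q\restriction D_\xi\Vdash_{P_{D_\xi}}q(\xi)\le_\xi p(\xi)\ \text{ for all }\xi\in E .$$
We extend conditions by zeros when convenient, and write $P=P_\lambda$.

If $D\subseteq E$ are closed, $p\in P_E$, and $r\le p\restriction D$ in $P_D$, then $r\cup p\restriction(E\setminus D)$ extends both $r$ and $p$. Thus $P_D$ is a complete suborder of $P_E$. If also $\xi\notin D$ and $D_\xi\subseteq D$, then $P_{D\cup\{\xi\}}$ is dense in $P_D*\dot Q_\xi$.

Consequently $P$ is the finite support iteration of the $\dot Q_\xi$. More generally, let $D$ be closed. The chain $\langle P_{D\cup\xi}:\xi\le\lambda\rangle$ shows that $P/P_D$ is the finite support iteration of the $\dot Q_\xi$ for $\xi\notin D$, taken in increasing order.

We require that $P_\xi$ force one of the following, for a suitable $P_{D_\xi}$-name $\dot w_\xi$:

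(a) $\dot w_\xi$ is a full $\omega_1$-gap on $\omega_1$, and $\dot Q_\xi$ is $Q(\dot w_\xi)$, copied to $\omega_1$ by a fixed bijection;

(b) $\dot w_\xi$ is a partition of $\dot Q_\xi$ into countably many centered sets.

So $P$ is ccc. A nice $P$-name for a subset of $\omega_1$ is therefore a $P_D$-name for some closed $D$ of size at most $\aleph_1$. There are $\lambda$ such names, and $\operatorname{cf}\lambda>\omega_1$. By bookkeeping we can consider each of them at a stage $\xi$ with $D\subseteq\xi$.

At that stage we use $Q(\vec a)$ if the name gives a full $\omega_1$-gap $\vec a$ on $\omega_1$ in the extension by $P_\xi$, and Cohen forcing otherwise. A countable maximal antichain decides which case holds. We include $D$ and the supports of this antichain in $D_\xi$. We also reserve $\lambda$ stages for nontrivial forcings of type (b), to be specified in Section 6.

Let $H\subseteq P$ be generic and let $W=V_1[H]$. Then $2^{\aleph_0}=\lambda$ in $W$. By 2.2(iv), an $\omega_1$-gap of $W$ is a gap in every intermediate model that contains it. So (F) holds in $W$ by Corollary 2.6. It remains to prove (R).

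**Lemma 5.3.** *For every closed $D$, the quotient $P/P_D$ is ccc and preserves gaps.*

*Proof.* By Lemmas 4.1 and 4.2, each tail $P/P_\xi$ preserves gaps. So whenever (a) holds at $\xi$, the sequence $w_\xi$ is still a gap in the extension by all of $P$. By 2.2(iv) it is then a gap in the extension by $P_{D\cup\xi}$. A witness to (b) also remains a witness there.

Thus each iterand of $P/P_D$ is of type (a) or (b) in the model over which it is forced. Apply Corollary 2.6 and Lemmas 4.1 and 4.2 again. ∎

**Lemma 5.4.** *$\omega^\omega\cap V_1$ is nonmeager in $W$.*

*Proof.* Let $\dot O_n$, $n\in\omega$, name dense open subsets of $\omega^\omega$. We may assume that they are $P_D$-names for a closed $D$ of size at most $\aleph_1$, so that $|P_D|\le\aleph_1$.

For $p\in P_D$, let $O_{n,p}$ be the union of the basic open sets that some $q\le p$ forces to be contained in $\dot O_n$. These are at most $\aleph_1$ dense open sets, so they have a common point $x\in V_1$. For each $n$, densely many conditions force $x\in\dot O_n$. ∎

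**Lemma 5.5.** (R) *holds in $W$.*

*Proof.* Let $\mathcal G\in W$ be a gap on a cardinal $\sigma$. Choose $\mu\ge\max(\sigma,\lambda)$ so large that $P$, $\mathcal G$ and an enumeration of $\mathcal G$ have names of hereditary size at most $\mu$. Let $j:V\to M$ be an elementary embedding with critical point $\kappa$ such that $j(\kappa)>\mu$ and $M^\mu\subseteq M$. Then $\mathcal G$ belongs to $M[G][H]$ and has size at most $\mu$ there.

Let $\mathcal G^*$ be the copy of $\mathcal G$ under the map $(s,i)\mapsto(j(s),i)$. It belongs to $M[G][H]$ and is a gap in $W$. We lift $j$ in two steps and check that $\mathcal G^*$ survives both.

*The collapse.* Apply Theorem 5.2(iii) in $M$ to $\kappa<j(\kappa)$. The resulting forcing $T$ is $\sigma$-closed in $M[G]$. It is also $\sigma$-closed in $V_1$, because $M[G]$ is closed under countable sequences from $V_1$.

Force over $W$ with $T$ and then with $\operatorname{Add}(\omega,j(\kappa))$. Call the extension $W^+$. The first forcing preserves gaps by Lemmas 4.3 and 5.4, and the second by Lemmas 4.1 and 4.2. So $\mathcal G^*$ is a gap in $W^+$.

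In $W^+$ we obtain an $M$-generic filter $G'\subseteq j(\mathbb M(\kappa))$ extending $G$, and $j$ lifts to
$$j:V_1\to M[G'].$$
By the product lemma, $H$ is $P$-generic over $M[G']$. Since $M[G'][H]\subseteq W^+$, the family $\mathcal G^*$ is a gap in $M[G'][H]$.

*The iteration.* Let $D^*=j''\lambda$, which belongs to $M$. Each $D_\xi$ has size less than $\kappa$, so $j(D_\xi)=j''D_\xi$. Hence $D^*$ is a closed set for the iteration $j(P)$.

Conditions have finite supports and take values in $\omega_1$. Therefore $j\restriction P$ is an isomorphism of $P$ onto $j(P)_{D^*}$, and $j''H$ is generic for the latter over $M[G']$. Force with the quotient $j(P)/j''H$ to get an $M[G']$-generic $H'\supseteq j''H$. Then $j$ lifts to
$$j:W\to W'=M[G'][H'].$$
By elementarity, Lemma 5.3 holds for $j(P)$ in $M[G']$. Applied to $D^*$, it shows that $\mathcal G^*$ is a gap in $W'$.

*Reflection.* The members of $\mathcal G$ are countable, so $\mathcal G^*=\{j(a):a\in\mathcal G\}\subseteq j(\mathcal G)$. In $W'$ we have $\mu<j(\kappa)=\omega_2$, and hence $|\mathcal G^*|\le\aleph_1$. By taking upper bounds, we build in $W'$ a $\subseteq^*$-increasing $\omega_1$-sequence that is cofinal in $\mathcal G^*$. It is an $\omega_1$-gap contained in $j(\mathcal G)$. By elementarity, $\mathcal G$ contains an $\omega_1$-gap in $W$. ∎

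*Proof of Theorem 5.1.* The model $W$ has the required cardinals and continuum, and it satisfies (R) and (F). By Theorem 3.1 it satisfies (N). ∎

## 6. Fréchet spaces

By Theorem 1.1(i), the class of algebras whose sequential topology is Fréchet depends on $\mathfrak b$. We use the reserved stages of the iteration to control this cardinal.

**Theorem 6.1.** *The model of Theorem 5.1 can be chosen to satisfy $\mathfrak b=\aleph_1$. It can also be chosen to satisfy $\mathfrak b=\aleph_2$.*

Call a ccc forcing *good* if, for every name $\dot O$ for a dense open subset of $\omega^\omega$, there is a dense $G_\delta$ set $A$ such that every ground model point of $A$ is forced to belong to $\dot O$. Notions of this kind, and the iteration argument below, are due to Judah and Shelah [JuSh].

**Lemma 6.2.** *Cohen forcing is good. So is $Q(\vec a)$ for every full $\omega_1$-gap $\vec a$. Finite support iterations of good forcings are good.*

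*Proof.* The argument of Lemma 5.4 shows that every countable forcing is good.

Let $\dot O$ be a $Q(\vec a)$-name for a dense open set. Take a countable elementary submodel $N$ containing $\vec a$ and $\dot O$, and let $\delta=N\cap\omega_1$. For finite $t\subseteq\delta$ and $k<\omega$, let $O_{t,k}$ be the union of the basic open sets $U$ for which there is a condition $r\subseteq\delta$ with
$$r\le t,\qquad r\Vdash U\subseteq\dot O,\qquad a_\alpha\perp a_{\delta+k}\ \text{ for all }\alpha\in r\setminus t .$$

This set is dense. Indeed, given a basic open set $U_0$, the model $N$ contains a maximal antichain below $t$ whose members each force some basic $U\subseteq U_0$ into $\dot O$. The antichain is countable, so its members are subsets of $\delta$. One of them, $r$, is compatible with $t\cup\{\delta+k\}$, and this gives the last displayed property.

Let $x$ belong to all the $O_{t,k}$, and let $q$ be any condition. Put $t=q\cap\delta$. By fullness there is $k$ such that $a_{\delta+k}\subseteq a_\beta$ for all $\beta\in q\setminus\delta$. Let $r$ witness that $x\in O_{t,k}$. Then $r\cup q$ extends both $r$ and $q$, and it forces $x\in\dot O$. So $Q(\vec a)$ is good.

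Goodness clearly passes to two-step iterations. At a limit of uncountable cofinality, every name for an open set appears at an earlier stage. Suppose finally that the length of the iteration is $\sup_n\alpha_n$, with each $\alpha_n$ an earlier stage.

Let $\dot O_n$ be the $P_{\alpha_n}$-name for the union of the basic open sets that some condition of the quotient forces into $\dot O$. It names a dense open set. By induction there is a dense $G_\delta$ set whose ground model points are forced into every $\dot O_n$. Let $x$ be such a point. Every condition belongs to some $P_{\alpha_n}$, and so has an extension forcing $x\in\dot O$. ∎

*Proof of Theorem 6.1.* For $\mathfrak b=\aleph_1$, use Cohen forcing at all reserved stages. Then $P$ is good. By Theorem 5.2(ii), $V_1$ contains a nonmeager subset of $\omega^\omega$ of size $\aleph_1$. Goodness keeps this set nonmeager, and hence unbounded, in $W$.

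For $\mathfrak b=\aleph_2$, use the reserved stages to treat every family $F\subseteq\omega^\omega$ of size $\aleph_1$ in the final model. The forcing for $F$ is Hechler's forcing with conditions in $\omega^{<\omega}\times[F]^{<\omega}$. It is $\sigma$-centered, has size $\aleph_1$, and adds a function dominating $F$. So $\mathfrak b\ge\aleph_2$. By Lemma 5.4, the set $\omega^\omega\cap V_1$ is unbounded in $W$, and it has size $\aleph_2$. ∎

**Corollary 6.3.** *Relative to a supercompact cardinal, it is consistent with an arbitrarily large continuum that the following are equivalent for every complete Boolean algebra $B$:*

(i) *$(B,\tau_s)$ is Fréchet;*

(ii) *$B$ is weakly distributive and ccc;*

(iii) *$B$ is a Maharam algebra;*

(iv) *$(B,\tau_s)$ is metrizable.*

*Proof.* Take the model with $\mathfrak b=\aleph_1$. By Theorem 1.1, (i) is equivalent to (ii), and (iii) is equivalent to (iv). Clearly (iv) implies (i), and (N) says that (ii) implies (iii). ∎

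The equivalence of (i) and (iv) requires $\mathfrak b=\aleph_1$. Otherwise $\mathcal P(\omega_1)$ is Fréchet but not metrizable, by Theorem 1.1.

## References

[Ab] U. Abraham, *Aronszajn trees on $\aleph_2$ and $\aleph_3$*, Ann. Pure Appl. Logic 24 (1983), 213–230.

[AbTo] U. Abraham and S. Todorcevic, *Partition properties of $\omega_1$ compatible with CH*, Fund. Math. 152 (1997), 165–181.

[AsMo] D. Asperó and M. A. Mota, *Forcing consequences of PFA together with the continuum large*, Trans. Amer. Math. Soc. 367 (2015), 6103–6129.

[BGJ] B. Balcar, W. Główczyński and T. Jech, *The sequential topology on complete Boolean algebras*, Fund. Math. 155 (1998), 59–78.

[BJP] B. Balcar, T. Jech and T. Pazák, *Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann*, Bull. London Math. Soc. 37 (2005), 885–898.

[ChZa] D. Chodounský and J. Zapletal, *Why Y-c.c.*, Ann. Pure Appl. Logic 166 (2015), 1123–1149.

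[DoSh] A. Dow and S. Shelah, *S-spaces and large continuum*, Topology Appl. 333 (2023).

[FaVe] I. Farah and B. Veličković, *Von Neumann's problem and large cardinals*, Bull. London Math. Soc. 38 (2006), 907–912.

[Gl] W. Główczyński, *Measures on Boolean algebras*, Proc. Amer. Math. Soc. 111 (1991), 845–849.

[JuSh] H. Judah and S. Shelah, *The Kunen–Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)*, J. Symbolic Logic 55 (1990), 909–927.

[Ma] D. Maharam, *An algebraic characterization of measure algebras*, Ann. of Math. 48 (1947), 154–167.

[Mi] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972), 21–46.

[Sc] M. Scheepers, *Gaps in $\omega^\omega$*, in: Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 439–561.

[Sh] S. Shelah, *Can you take Solovay's inaccessible away?*, Israel J. Math. 48 (1984), 1–47.

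[Ta] M. Talagrand, *Maharam's problem*, Ann. of Math. 168 (2008), 981–1009.

[To1] S. Todorcevic, *A dichotomy for P-ideals of countable sets*, Fund. Math. 166 (2000), 251–267.

[To2] S. Todorcevic, *Combinatorial dichotomies in set theory*, Bull. Symbolic Logic 17 (2011), 1–72.

[Ve] B. Veličković, *ccc forcing and splitting reals*, Israel J. Math. 147 (2005), 209–220.

[Yo] T. Yorioka, *Some weak fragments of Martin's axiom related to the rectangle refining property*, Arch. Math. Logic 47 (2008), 79–90.
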